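# Zero-Noise Limits for Newton's Equation at a Peano Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small random perturbations of Newton's equation $\ddot x=F(x)$, started from rest at an equilibrium where the force is continuous but solutions are not unique. For scalar first-order equations, the theorem of Bafico and Baldi states that vanishing noise selects the solutions that leave at once. We answer the corresponding question for the second-order equation, where noise acts only on the velocity. We prove that the two extremal solutions are selected whenever the potential is monotone, up to a constant factor, on each side of the equilibrium. For monotone forces we determine the odds of the two directions up to an absolute constant: they are the sixth root of the ratio of two transition lengths. We also show that the Bafico–Baldi principle is false for Newton's equation in general. For an explicit Hölder force, smooth away from the origin, solutions leave immediately on both sides, yet the noise selects the state of rest. One-sided equilibria and repulsive forces in any dimension are also treated.

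## 1. Introduction

This work concerns the selection of solutions by small noise in second-order differential equations. Consider the problem

$$\ddot x=F(x),\qquad x(0)=\dot x(0)=0, \tag{N}$$

where $F:\mathbb R^d\to\mathbb R^d$ is bounded and continuous, with $F(0)=0$. The state of rest solves (N). If $F$ is not Lipschitz there may be other solutions, and the origin is then called a *Peano point*.

A random force restores uniqueness. For $\varepsilon>0$ and a standard Brownian motion $W$, consider the degenerate Stochastic Differential Equation (SDE)

$$dX_t=V_t\,dt,\qquad dV_t=F(X_t)\,dt+\varepsilon\,dW_t,\qquad X_0=V_0=0. \tag{N$_\varepsilon$}$$

By Girsanov's theorem it has a unique weak solution, and $(X,V)$ is a strong Markov process. A weak limit point of the laws of $X$ as $\varepsilon\to0$ is called a *zero-noise limit*. Such limits exist and are carried by solutions of (N). The problem is to decide which solutions they charge.

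### 1.1 A Motivating Model

The best-known example is *Norton's dome* [10], a standard illustration of indeterminism in classical mechanics. In a cross-section of the dome, a particle placed on the apex obeys

$$\ddot x=\operatorname{sgn}(x)|x|^{1/2}.$$

It may wait for an arbitrary time $s$ and then slide down either side, along $x(t)=\pm(t-s)^4/144$. Vanpoucke and Wenmackers [15] assign probabilities to these motions through infinitesimal perturbations of a discretised equation. Model (N$_\varepsilon$) poses the question for a white-noise force and a general profile of the dome.

### 1.2 Related Works and Objectives

For the scalar equation $dX=b(X)\,dt+\varepsilon\,dW$, Bafico and Baldi [1] considered an isolated zero of a continuous drift $b$. When solutions can leave on both sides, they proved that every zero-noise limit is carried by the two solutions that leave without delay. The weights are computed from the scale function. For power drifts, Delarue and Flandoli [3] gave a pathwise proof based on the *transition point*, at which the drift overtakes the noise, and Trevisan [14] gave a proof by local times. Fjordholm, Musch and Pilipenko [6] treat bounded measurable drifts, and Pilipenko and Proske [11] treat self-similar noise.

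Much less is known when the state space has dimension two or more; see the overview in [5]. Delarue and Maurelli [5] obtain a selection theorem for a class of gradient drifts with non-degenerate noise. Delarue, Flandoli and Vincenzi [4] study a particular second-order system of point charges. Galeati, Giovagnini and Sorella [8] show that the limit need not be unique for incompressible Hölder fields.

To our knowledge, no analogue of the theorem of [1] has been available for (N). The state space is at least two-dimensional, the noise is degenerate, and there is no scale function. The main contributions of our work are as follows.

1. We prove a second-order Bafico–Baldi theorem. It covers every isolated equilibrium on the line from which solutions leave on both sides, and many forces that change sign infinitely often (Theorem 1).
2. We prove immediate departure for one-sided Peano points and for repulsive forces in $\mathbb R^d$. For central forces the limit is identified (Theorem 2).
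3. For monotone forces we find the odds of the two directions, up to an absolute constant (Theorem 3).
4. We show that the existence of immediately departing solutions does not imply their selection, even for a Hölder force that is smooth off the origin (Theorem 4).

Table 1 compares these results with earlier ones.

*Table 1: Zero-noise limits at a Peano point.*

| Work | Equation | Noise | Selected solutions |
|---|---|---|---|
| [1] | scalar, first order | non-degenerate | extremal |
| [5] | first order, gradient drift in $\mathbb R^d$ | non-degenerate | departing along steep directions |
| Theorems 1–3 | second order | velocity only | departing at once |
| Theorem 4 | second order, oscillating potential | velocity only | state of rest |

Section 2 specifies the classes of forces. Section 3 states the results, and Section 4 concludes. The proofs are given in the Appendix.

**Notation.** For $d=1$ we set $U(x)=\int_0^xF$, so the potential energy is $-U$. We write $I_t=\int_0^tW_u\,du$. For a path $Z$ we write $Z_t^*=\sup_{u\le t}|Z_u|$. The letters $c,C$ denote positive constants that may change between lines, and $a\asymp b$ means $cb\le a\le Cb$. Paths carry the topology of locally uniform convergence.

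## 2. Peano Points of Newton's Equation

### 2.1 Classes of Forces

Throughout, $r>0$ is fixed.

**Condition 1 (Two-sided Peano point).** We have $d=1$, $U>0$ on $[-r,r]\setminus\{0\}$, and $\int_{-r}^rU^{-1/2}<\infty$.

**Condition 2 (Almost monotone potential).** There is $\kappa\in(0,1]$ such that $U(x)\ge\kappa U(y)$ whenever $|x|\le r$ and $y$ lies between $0$ and $x$.

**Condition 3 (One-sided Peano point).** We have $d=1$, $F\ge0$ on $[0,r]$, $U>0$ on $(0,r]$, and $\int_0^rU^{-1/2}<\infty$. For some $k>0$, $F(x)\ge-k|x|$ on $[-r,0]$.

**Condition 4 (Repulsive force in $\mathbb R^d$).** For $|x|\le r$ we have $\langle F(x),x\rangle\ge f(|x|)|x|$, where $f\ge0$ is continuous. The primitive $G(y)=\int_0^yf$ is positive on $(0,r]$, and $\int_0^rG^{-1/2}<\infty$.

**Remark 1.** Suppose that $d=1$, that the origin is an isolated zero of $F$, and that solutions leave it on both sides. This is the counterpart of the setting of [1]. Then $xF(x)>0$ for small $x\ne0$, and Conditions 1 and 2 hold with $\kappa=1$ for small $r$. Condition 2 is more general. For instance, $U(x)=|x|^{3/2}(2+\sin(10\log|x|))$ satisfies it with $\kappa=1/3$, although $F$ changes sign infinitely often.

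### 2.2 Extremal Solutions

Under Condition 1 we define

$$\Theta(x)=\int_0^x\frac{dy}{\sqrt{2U(y)}},\qquad t_\pm=|\Theta(\pm r)|,\qquad \psi_\pm(t)=\Theta^{-1}(\pm t),\quad 0\le t\le t_\pm .$$

The functions $\psi_\pm$ solve (N) and are called the *extremal solutions*. Under Condition 3 we define $t_+$ and $\psi_+$ in the same way. Under Condition 4 we do so with $G$ in place of $U$.

For $d=1$, let $p_\varepsilon$ be the probability that $X$ leaves $(-r,r)$ through $r$. The exit time is almost surely finite. Indeed, $F$ is bounded, so the probability of leaving within unit time is bounded below, uniformly in the initial state.

## 3. Zero-Noise Selection

### 3.1 Immediate Departure

**Theorem 1 (Two-sided selection).** *Assume Conditions 1 and 2. For $0<a\le\min(t_+,t_-)$, let $\tau_a=\inf\{t:|\Theta(X_t)|=a\}$. There is an absolute constant $C$ such that, for all $\varepsilon,t>0$,*

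$$\mathbb P(\tau_a>t)\le C\Big(\frac{a}{\kappa^2t}\Big)^{1/4}. \tag{1}$$

*Suppose the law of $X$ converges along a sequence $\varepsilon_n\to0$. Then $p_{\varepsilon_n}$ converges to some $p$. The limiting path equals $\psi_+$ on $[0,t_+]$ with probability $p$, and equals $\psi_-$ on $[0,t_-]$ with probability $1-p$.*

For Norton's dome, symmetry gives $p_\varepsilon=1/2$. The particle therefore leaves at once, along $\pm t^4/144$, with equal probabilities.

**Theorem 2 (One-sided and multi-dimensional selection).**

1. *Under Condition 3, $X\to\psi_+$ uniformly on $[0,t_+]$, in probability.*
2. *Under Condition 4, every zero-noise limit is carried by solutions with $x(t)\neq0$ for all $t>0$ up to the exit from the ball $\{|x|<r\}$. If moreover $F(x)=f(|x|)x/|x|$ for $0<|x|\le r$, then $X$ converges in law on $[0,t_+]$ to $\psi_+(t)\,e$, with $e$ uniform on the unit sphere.*

### 3.2 The Odds of the Two Directions

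Assume Condition 1, and let $F$ be non-decreasing on $[-r,r]$. Then $U$ is convex, so $U(\pm\ell)/\ell^{2/3}$ increases strictly from $0$. For small $\varepsilon$ we define the *transition lengths* $\ell_\pm=\ell_\pm(\varepsilon)$ by

$$U(\pm\ell_\pm)=\varepsilon^{4/3}\ell_\pm^{2/3}. \tag{2}$$

In time $t$, noise alone produces a displacement of order $\varepsilon t^{3/2}$ and a kinetic energy of order $\varepsilon^2t$. Thus (2) locates the distance at which the work of the force matches that of the noise. It is the second-order version of the transition point of [3].

**Theorem 3 (Sixth-root law).** *Assume Condition 1, and let $F$ be non-decreasing on $[-r,r]$. There is an absolute constant $C$ such that, whenever $\ell_\pm<r/2$,*

$$\frac1C\Big(\frac{\ell_+}{\ell_-}\Big)^{1/6}\le\frac{1-p_\varepsilon}{p_\varepsilon}\le C\Big(\frac{\ell_+}{\ell_-}\Big)^{1/6}.$$

In particular, $\psi_+$ alone is selected if and only if $\ell_+/\ell_-\to0$.

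**Corollary 1.** *Let $F(\pm x)=\pm c_\pm x^{\gamma_\pm}$ on $[0,r]$, with $c_\pm>0$ and $\gamma_\pm\in(0,1)$. If $\gamma_+=\gamma_-$, then $p_\varepsilon$ converges to a limit in $(0,1)$. If $\gamma_+<\gamma_-$, then*

$$1-p_\varepsilon\asymp\varepsilon^{\,2(\gamma_--\gamma_+)/((1+3\gamma_+)(1+3\gamma_-))}.$$

**Remark 2.** For the first-order equation with drift $U'$, the odds are comparable to the *first* power of the ratio of the lengths at which $U=\varepsilon^2$. The exponent $1/6$ is the product of two numbers: the exponent $2/3$ that converts length into time, and Sinai's persistence exponent $1/4$ for integrated Brownian motion.

### 3.3 Case Study – Noise Can Select the State of Rest

We now show that Condition 2 cannot be dropped. Fix $\theta\in(0,1)$ and $\eta\in(0,1]$, and set $q=(1+\theta)/2$ and $r=e^{-2}$. For $0<|x|\le r$ define

$$U(x)=x^2L^3\big(\sin^2L+|x|^\eta\big)^{q},\qquad L=\log(1/|x|). \tag{3}$$

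Set $U(0)=0$. Extend $F=U'$ beyond $[-r,r]$ as an odd function that is smooth and bounded there, with bounded derivative.

**Theorem 4 (Failure of the Bafico–Baldi principle).** *The force defined by (3) is $\theta$-Hölder on $\mathbb R$ and smooth on $\mathbb R\setminus\{0\}$. It satisfies Condition 1, and*

$$U(x)\ge\tfrac12|x|^\eta\,U(y)\qquad\text{for } |y|\le|x|\le r. \tag{4}$$

*Nevertheless, for every $t_0>0$,*

$$\lim_{\varepsilon\to0}\mathbb P\big(X^*_{t_0}\le\varepsilon^{1/(1+\eta)}\big)=1 .$$

*Hence the zero-noise limit exists and is the state of rest.*

By (4), the constant $\kappa$ in Condition 2 cannot be replaced by any positive power of $|x|$.

**Remark 3.** The extremal solutions for (3) also solve the first-order equation $\dot x=\operatorname{sgn}(x)\sqrt{2U(x)}$. If noise is added to that equation, [1] shows that they are selected. So the outcome depends on where the noise enters. An example in [6] also charges the state of rest, but there no solution leaves on one side, so that rest is itself extremal. In Theorem 4 it is neither the maximal nor the minimal solution.

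The mechanism is specific to second-order dynamics. The potential $-U$ has a sequence of hills whose tops lie just below its value at the origin. A particle of zero energy passes them all in finite time. A particle whose energy has been pushed slightly below zero is trapped until the energy returns. The return times have heavy tails, and with high probability one of them exceeds any fixed horizon.

## 4. Conclusions and Future Directions

We have shown that the Bafico–Baldi theorem extends to Newton's equation for almost monotone potentials, and that it fails for general ones. Several questions are not answered here.

- We do not give a necessary and sufficient condition for immediate departure. Potentials lying between Condition 2 and (4) are not classified.
- Condition 3 excludes forces that are superlinearly repulsive on the left but admit no solution leaving on that side.
- Theorem 3 determines the odds only up to a constant. We have no closed formula for the limit in Corollary 1.
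- Our use of the energy is specific to order two, and equations of higher order would need a different argument.

# Appendix

## A. Preliminaries

**Lemma 1.** *The laws of $X$ are tight for $\varepsilon\le1$, and every zero-noise limit is carried by solutions of (N). Under Condition 1, up to its exit from $(-r,r)$, every solution has the form $\psi_\pm((t-s)^+)$ with $s\in[0,\infty]$. Under Condition 3 the same holds with $\psi_+$ only.*

*Proof.* We have

$$X_t-\int_0^t(t-u)F(X_u)\,du=\varepsilon I_t .$$

Since $F$ is bounded and continuous, the first two claims follow.

A solution of (N) with $d=1$ satisfies $\dot x^2=2U(x)$. Suppose it is positive at some time before its exit, and let $s$ be its last zero before that time. After $s$, the velocity cannot vanish while $x\in(0,r]$. Hence $\frac{d}{dt}\Theta(x)=1$ and $x(t)=\psi_+(t-s)$ until the exit. The negative side is treated in the same way. In particular, a solution never returns to $0$ before its exit, so it vanishes on $[0,s]$.

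Under Condition 3 we have $U(x)\le kx^2/2$ on $[-r,0]$. Thus $|\dot x|\le\sqrt k\,|x|$ there, and Gronwall's lemma prevents departure to the left. ∎

**Scaling.** Let $d=1$, $\lambda>0$ and $\ell=\varepsilon\lambda^{3/2}$. The process $(X_{\lambda t}/\ell,\ \lambda V_{\lambda t}/\ell)$ solves (N$_\varepsilon$) with $\varepsilon=1$ and with

$$\hat U(x)=\frac{U(\ell x)}{\varepsilon^2\lambda},\qquad \hat\Theta(x)=\frac{\Theta(\ell x)}{\lambda},\qquad \hat r=\frac r\ell. \tag{A.1}$$

Condition 1, Condition 2 with the same $\kappa$, and monotonicity of the force are preserved.

**Energy.** As in the averaging theory of perturbed oscillators [7], we follow the energy. For $d=1$, Itô's formula gives

$$H_t:=\tfrac12V_t^2-U(X_t)=\varepsilon M_t+\tfrac12\varepsilon^2t,\qquad M_t=\int_0^tV\,dW. \tag{A.2}$$

This needs only $U\in C^1$, because $X$ is continuously differentiable.

We use two published results.

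**Lemma 2** (Sinai [13]; Isozaki and Watanabe [9]). *For fixed $a,b>0$ and all $T\ge1$,*

$$\mathbb P(I_t<a+bt\ \text{ for all } t\le T)\asymp T^{-1/4}.$$

**Lemma 3** (Pitt [12]). *Two events that are both decreasing in a Brownian path are non-negatively correlated.*

Pitt's theorem concerns Gaussian vectors with non-negative covariances. Lemma 3 follows by conditioning on the values of the path on a dyadic grid. The conditional probabilities are decreasing functions of these values, and they converge in $L^2$ as the grid is refined.

## B. Proof of Theorem 1 – Two-Sided Selection

By (A.1) with $\lambda=t$, it suffices to prove (1) for $\varepsilon=t=1$. Set

$$\delta=(a/\kappa^2)^{1/4},\qquad K^2=\frac1{\kappa^2\delta},\qquad \sigma=\inf\{t:|V_t|=K\}.$$

We must show that $\mathbb P(\tau_a>1)\le C\delta$, and we may assume $\delta\le1/16$. Step 1 bounds the energy by the largest speed attained. Steps 2 and 3 treat fast and slow paths respectively.

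**Step 1.** Let $\mathcal G$ be the event that

$$|H_t|\le\tfrac{\kappa}{16}\max(K,V_t^*)^2\qquad\text{for all } t\le1 .$$

Note that $\kappa K^2\ge16$. If $\mathcal G$ fails, then for some $n\ge0$ the process $|M|$ exceeds $\kappa4^nK^2/32$ before time $1$ and before $|V|$ reaches $2^{n+1}K$. Doob's inequality gives

$$\mathbb P(\mathcal G^c)\le\sum_{n\ge0}\frac{4^{n+1}K^2}{(\kappa4^nK^2/32)^2}\le\frac{C}{\kappa^2K^2}=C\delta .$$

**Step 2.** We show that $\mathcal G\cap\{\sigma\le1/2\}\cap\{\tau_a>1\}$ is empty. On this event,

$$U(X_\sigma)\ge K^2/2-K^2/16 .$$

Hence the first time $\nu$ at which $U(X)=K^2/4$ satisfies $\nu<\sigma$. Assume $X_\nu>0$; the other case is symmetric.

The point $X_\nu$ was not visited before $\nu$, so $V_\nu\ge0$. Also $V_\nu^2\ge K^2/2-K^2/8$. Therefore $V_\nu>0$.

Let $t\in[\nu,1]$ be such that $V>0$ on $[\nu,t)$, and put $\bar U_t=\max_{u\le t}U(X_u)$. This maximum is at least $K^2/4$, and it is attained at a position in $[X_\nu,X_t]$. Condition 2 gives $U(X_t)\ge\kappa\bar U_t$.

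By the definitions of $H$ and $\mathcal G$,

$$(V_t^*)^2\le2\bar U_t+\tfrac18\max(K,V_t^*)^2 .$$

Together with $K^2\le4\bar U_t$, this yields $\max(K,V_t^*)^2\le4\bar U_t$. Consequently,

$$|H_t|\le\tfrac\kappa4\bar U_t\le\tfrac14U(X_t),\qquad V_t^2\ge\tfrac32U(X_t)>0 .$$

So $V$ stays positive on $[\nu,1]$, and $\frac d{dt}\Theta(X_t)\ge\sqrt3/2$ there. Then $\Theta(X_1)\ge\sqrt3/4>a$, which contradicts $\tau_a>1$.

**Step 3.** Let $\zeta=\inf\{t:H_t=\delta\}$. If $\zeta>1/4$, then by (A.2) the continuous local martingale $M$ reaches $\delta-1/8$ before $\delta$. Hence $\mathbb P(\zeta>1/4)\le8\delta$.

Put $\zeta'=\min(\zeta,1/4)$. Doob's inequality gives

$$\mathbb P\Big(\sup_{u\le2a}\big|M_{(\zeta'+u)\wedge\sigma}-M_{\zeta'\wedge\sigma}\big|\ge\delta\Big)\le\frac{2aK^2}{\delta^2}=2\delta .$$

Suppose that neither exceptional event occurs, and that $\sigma>1/2$ and $\tau_a>1$. Then $H>0$ on $[\zeta,\zeta+2a]\subset[0,1/2]$. On this interval $|V|>\sqrt{2U(X)}$, so $X$ is strictly monotone and $\Theta(X)$ changes by at least $2a$. This contradicts $|\Theta(X)|<a$ on $[0,1]$.

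Therefore $\mathbb P(\sigma>1/2,\ \tau_a>1)\le10\delta$. The three steps prove (1).

**Passage to the limit.** The set of paths that remain in $\{|\Theta|<a\}$ throughout $[0,t]$ is open. By (1) and the portmanteau theorem, a zero-noise limit gives mass at most $C(a/\kappa^2t)^{1/4}$ to the paths that vanish on $[0,t]$. Let $a\to0$. Since $t>0$ is arbitrary, the delay $s$ in Lemma 1 is zero almost surely.

The limiting paths cross $\pm r$ with non-zero speed. The side of exit is therefore an almost surely continuous functional, and $p_{\varepsilon_n}\to p$. ∎

## C. Proof of Theorem 2 – One-Sided and Multi-Dimensional Selection

Both parts rest on a deterministic lemma.

**Lemma 4.** *Let $\varphi\ge0$ be continuous on $[-r,r]$. Suppose that $G(y)=\int_0^y\varphi$ is positive on $(0,r]$ and that $\Theta_G(y)=\int_0^y(2G)^{-1/2}$ is finite there. Let $Y:[0,h]\to[-r,r]$ be Lipschitz, with $Y_0=0$ and $\dot Y=A+\varepsilon Z$ almost everywhere. Suppose that*

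$$A\ge0,\qquad A_t-A_u\ge\int_u^t\varphi(Y)\quad(u\le t),\qquad \Big|Z_t-\frac t{\sqrt h}\Big|\le\frac{\sqrt h}4 .$$

*Then $Y_h>0$ and $\Theta_G(Y_h)\ge h/10$.*

*Proof.* Set $b=\frac54\varepsilon\sqrt h$, so that $\varepsilon Z\le b$. The function $A$ is non-decreasing, with $\dot A\ge\varphi(Y)$ almost everywhere. Hence

$$G(Y_t)=\int_0^t\varphi(Y)\dot Y\le\int_0^t(A+b)\dot A\le\tfrac12(A_t+b)^2 .$$

For $t\in[3h/4,h]$ we have $Y_t\ge\varepsilon\int_0^tZ>0$ and $Z_t\ge\sqrt h/2$. Therefore, almost everywhere on that interval,

$$\dot Y_t\ge A_t+\tfrac12\varepsilon\sqrt h\ge\tfrac25(A_t+b)\ge\tfrac25\sqrt{2G(Y_t)} .$$

Integration over $[3h/4,h]$ gives the result. ∎

For a scalar Brownian motion $B$, define

$$E_h(B)=\big\{|B_t-t/\sqrt h|\le\sqrt h/8\ \text{ for all }t\le h\big\}.$$

Its probability is positive and independent of $h$. By Blumenthal's zero–one law, $E_{2^{-n}}(B)$ occurs for infinitely many $n$ almost surely. Given $t>0$, let $h_*$ be the largest $h=2^{-n}\le t$ for which it occurs. Then $h_*>0$ almost surely.

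In each part we find a Brownian motion $B$ such that, for small $t$, Lemma 4 applies on $E_h(B)\cap\{X_h^*<r\}$ for every $h\le t$. For $\rho<r$ it then follows that

$$\mathbb P(X_t^*<\rho)\le\mathbb P\big(h_*\le10\,\Theta_G(\rho)\big).$$

The right side does not depend on $\varepsilon$, and it tends to $0$ with $\rho$. As in Appendix B, no zero-noise limit then charges paths that vanish on an interval $[0,t]$.

**Part 1.** Let $F^\pm$ be the positive and negative parts of $F$. Take

$$B=W,\qquad Y=X,\qquad \varphi=F^+,\qquad A_t=\int_0^tF^+(X),\qquad \varepsilon Z_t=\varepsilon W_t-\int_0^tF^-(X).$$

Then $G=U$ on $[0,r]$. For $u\le h$ we have $X_u\ge-\varepsilon uZ_h^*$, so Condition 3 gives

$$(Z-W)^*_h\le\tfrac12kh^2Z_h^* .$$

If $kh^2\le1/9$, this implies $Z_h^*\le2W_h^*$. On $E_h(W)$ we then have $(Z-W)_h^*\le W_h^*/9\le\sqrt h/8$. Hence Lemma 4 applies, and Lemma 1 identifies the limit as $\psi_+$.

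**Part 2.** By Girsanov's theorem, $X_t$ has a density for each $t>0$. Thus $X_t\ne0$ for almost every $t$, and

$$B_t=\int_0^t\langle X/|X|,dW\rangle$$

is a Brownian motion. Set $\rho_n=(|X|^2+n^{-2})^{1/2}$. Then

$$d\,\frac{\langle X,V\rangle}{\rho_n}=\Big(\frac{\langle X,F(X)\rangle}{\rho_n}+\frac{|V|^2}{\rho_n}-\frac{\langle X,V\rangle^2}{\rho_n^3}\Big)dt+\varepsilon\,\frac{\langle X,dW\rangle}{\rho_n}.$$

Inside the ball, the drift is at least $f(|X|)|X|/\rho_n$. Let $n\to\infty$ along a subsequence for which the stochastic integrals converge to $\varepsilon B$ locally uniformly, almost surely.

With $Y=|X|$, we find that $\dot Y-\varepsilon B$ agrees almost everywhere with a function $A\ge0$ satisfying $A_t-A_u\ge\int_u^tf(Y)$. Lemma 4 applies with $Z=B$ and $\varphi(y)=f(y^+)$.

Inside the ball, a solution of (N) satisfies

$$\frac{d^2}{dt^2}|x|^2=2|\dot x|^2+2\langle x,F(x)\rangle\ge0,$$

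so $|x|$ is non-decreasing. A limiting path vanishes on no interval $[0,t]$, hence it is non-zero for all $t>0$ up to its exit.

For a central force, the angular momentum $x\wedge\dot x$ is identically zero. The direction $e=x/|x|$ is therefore constant, and $|x|=\psi_+$. The law of $X$ stopped on leaving the ball is invariant under orthogonal maps, so $e$ is uniform. ∎

## D. Proof of Theorem 3 – The Sixth-Root Law

By symmetry we may assume $\ell_+\le\ell_-$. Apply (A.1) with length unit $\ell_+$, and drop the hats. We now have $\varepsilon=1$ and an interval $(-R,R)$. With $\ell=\ell_-/\ell_+\ge1$, we have

$$R>2\ell,\qquad U(1)=1,\qquad U(-\ell)=\ell^{2/3}.$$

Put $T=\ell^{2/3}$. Convexity of $U$ gives

$$\begin{aligned}
&F\ge1\ \text{ on }[1,R], &&F\le2\ \text{ on }[-R,\tfrac12],\\
&F\le-T^{-1/2}\ \text{ on }[-R,-\ell],\qquad &&F\ge-2T^{-1/2}\ \text{ on }[-\ell/2,R].
\end{aligned}\tag{D.1}$$

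Since $T^{-1/4}=\ell^{-1/6}$, it suffices to prove that $p_\varepsilon\ge c$ and $1-p_\varepsilon\asymp T^{-1/4}$. All constants in this proof are absolute. Pathwise inequalities are understood to hold up to the exit time $\tau$ from $(-R,R)$.

### D.1 Lower Bounds

We construct an exit on the left in three stages.

First, with a fixed positive probability, $W_t\le\frac14-6t$ on $[0,1]$. On this event (D.1) gives $V_t\le\frac14-4t$ and $X_t<\frac12$ on $[0,1]$. In particular $X_1\le-1$ and $V_1\le-1$.

Second, let $W'$ be the Brownian increment after time $1$, and let $I'$ be its integral. While $X$ stays negative we have $F(X)\le0$, so

$$X_{1+t}\le-1-t+I_t',\qquad V_{1+t}\le-1+W_t'.$$

Consider the two decreasing events

$$\{I_t'<1+t\ \text{ for all } t\le T\},\qquad\{I_T'\le-T^{3/2},\ W_T'\le-T^{1/2}\}.$$

The probability of the second does not depend on $T$. By Lemmas 2 and 3, their intersection has probability at least $cT^{-1/4}$. On it, $X$ stays negative on $[1,1+T]$, and

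$$X_{1+T}\le-\ell,\qquad V_{1+T}\le-T^{1/2}.$$

Third, the subsequent Brownian increment stays below $T^{1/2}+T^{-1/2}t$ for all $t$ with probability $1-e^{-2}$. By (D.1), the velocity then remains negative, and $X$ exits on the left.

This proves $1-p_\varepsilon\ge cT^{-1/4}$. The mirror image of the argument applies with $\ell$ and $T$ replaced by $1$, and gives $p_\varepsilon\ge c$.

### D.2 Upper Bound

**Lemma 5.** *Start the process at $(x,-w)$, with $x\in\{0,1\}$ and $w\ge0$. The probability that $X$ reaches $-\ell/2$ before $2$ is at most $C(1+w)^{1/2}T^{-1/4}$.*

*Proof.* We may assume $w\le T^{1/2}$, since otherwise the bound is trivial. Set

$$\mu=2T^{-1/2},\qquad \tilde W_t=W_t-\mu t,\qquad \tilde I_t=\int_0^t\tilde W .$$

Until $X$ leaves $(-\ell/2,2)$, (D.1) gives $X_t\ge x-wt+\tilde I_t$. Let

$$\sigma=\min\big(T/4,\ \inf\{t:\tilde W_t=-T^{1/2}\}\big).$$

For $t<\sigma$, the lower bound on $X_t$ exceeds $-T^{3/2}/2=-\ell/2$. So $X$ cannot exit at $-\ell/2$ before $\sigma$, and the event in the lemma is contained in

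$$D=\{\tilde I_t<2+wt\ \text{ for all }t\le\sigma\}.$$

Let $\tilde{\mathbb P}$ be the Girsanov measure under which $\tilde W$ is a Brownian motion on $[0,T]$. On $\mathcal F_\sigma$,

$$\frac{d\mathbb P}{d\tilde{\mathbb P}}=\exp\big(-\mu\tilde W_\sigma-\tfrac12\mu^2\sigma\big)\le e^2 .$$

If $\sigma<T/4$, then $\tilde W$ stays negative on $[\sigma,T/4]$ with conditional $\tilde{\mathbb P}$-probability at least $c$. In that case $\tilde I$ decreases on this interval. Hence

$$\mathbb P(D)\le C\,\mathbb P(I_t<2+wt\ \text{ for all }t\le T/4).$$

With $m=1+w$, we have $2+wt\le2m^3+2mt$. By Brownian scaling, the last probability is at most

$$\mathbb P\big(I_t<2+2t\ \text{ for all } t\le T/(4m^2)\big).$$

By Lemma 2 this is at most $Cm^{1/2}T^{-1/4}$. ∎

We now decompose the path into cycles. Set $S_0=0$. Let $S_n'$ be the first visit to $2$ after $S_n$, and let $S_{n+1}$ be the first visit to $1$ after $S_n'$.

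On $\{S_n'<\tau\}$, let $W'$ be the Brownian increment after $S_n'$, and let $I'$ be its integral. Since $V_{S_n'}\ge0$, (D.1) gives, until time $S_{n+1}\wedge\tau$,

$$V_{S_n'+t}\ge t+W_t',\qquad X_{S_n'+t}\ge2+\tfrac12t^2+I_t'.$$

With probability $1-e^{-1}$, we have $W_t'>-1-t/2$ for all $t$. In that case

$$X_{S_n'+t}>1+(t/2-1)^2\qquad(t>0),$$

and $X$ does not return to $1$. Therefore $\mathbb P(S_n<\tau)\le e^{-n}$.

On $\{S_{n+1}<\tau\}$ we have

$$0\le-V_{S_{n+1}}\le\sup_t(-t-W_t').$$

The right side is exponential with parameter $2$ and is independent of $\mathcal F_{S_n'}$. Hence

$$\sum_{n\ge0}\mathbb E\Big[\mathbf 1_{\{S_n<\tau\}}(1+|V_{S_n}|)^{1/2}\Big]\le1+C\sum_{n\ge0}e^{-n}\le C .$$

To exit on the left, $X$ must reach $-\ell/2$ before $2$ after one of the times $S_n<\tau$. The strong Markov property and Lemma 5 give $1-p_\varepsilon\le CT^{-1/4}$. ∎

### D.3 Proof of Corollary 1

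Equation (2) gives $\ell_\pm\asymp\varepsilon^{4/(1+3\gamma_\pm)}$. Theorem 3 then yields the estimate for $\gamma_+<\gamma_-$.

If $\gamma_+=\gamma_-$, the rescaled force on $(-R,R)$ is a power function that does not depend on $\varepsilon$. Let $\pi(K)$ be the probability of leaving $(-K,K)$ on the right under this force. Then $p_\varepsilon=\pi(R)$, with $R=r/\ell_+\to\infty$.

For $|x|\ge1$, the force points outwards and has modulus at least some $\mu>0$. At the exit from $(-K,K)$, the velocity is zero or points outwards. Thus, for $R>K>1$,

$$|\pi(R)-\pi(K)|\le\mathbb P\Big(\inf_{t\ge0}\big(\tfrac12\mu t^2+I_t\big)\le1-K\Big).$$

The right side tends to $0$ as $K\to\infty$. Hence $p_\varepsilon$ converges, and the limit lies in $(0,1)$ by Theorem 3. ∎

## E. Proof of Theorem 4 – Selection of the State of Rest

Constants in this appendix may depend on $\theta$, $\eta$ and $t_0$.

### E.1 Properties of the Force

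Smoothness away from the origin is clear. Write $U=x^2L^3g(L)$, where

$$g(L)=\big|(\sin L,\ e^{-\eta L/2})\big|^{1+\theta}.$$

The map $z\mapsto|z|^{1+\theta}$ is $C^{1,\theta}$ on bounded subsets of $\mathbb R^2$. Hence $g$ has bounded $C^{1,\theta}$ norm on $[1,\infty)$.

It follows that $F(x)=x\,h(L)$, where, for $L,L'\ge2$ and $|L-L'|\le1$,

$$|h(L)|\le CL^3,\qquad |h(L)-h(L')|\le CL^3|L-L'|^\theta .$$

For $0<x<y\le\min(2x,r)$, we obtain

$$|F(y)-F(x)|\le C\log^3(1/x)\,x^{1-\theta}(y-x)^\theta\le C(y-x)^\theta .$$

The same holds for the mirror pairs. All other pairs in $[-r,r]$ satisfy $|x|+|y|\le3|x-y|$, and are covered by the bound $|F(x)|\le C|x|^\theta$. Thus $F$ is $\theta$-Hölder.

Since $q<1$,

$$\int_0^r\frac{dx}{\sqrt{U(x)}}\le\int_2^\infty\frac{dL}{L^{3/2}|\sin L|^q}<\infty,$$

so Condition 1 holds. Finally, $x^2L^3$ is increasing on $(0,r]$, and $|x|^\eta\le g(L)\le2$. This proves (4).

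### E.2 The Wells and Their Scales

Set $b_j=e^{-\pi j}$ and $u_j=b_j^2j^3$. Then

$$U\le Cu_j\ \text{ on }[-b_j,b_j],\qquad U(\pm b_j)=(\pi j)^3b_j^{2+\eta q}.$$

Let $J_j\subset(0,b_j)$ be the interval on which $L-\pi j\in[\pi/4,3\pi/4]$. It has length $c_2b_j$, and $U\ge c_1u_j$ on it, for fixed $c_1,c_2>0$. Define

$$\alpha_j=c_2b_j\sqrt{c_1u_j}\asymp b_j^2j^{3/2},\qquad \Lambda=\log(1/\varepsilon),\qquad N=\Lambda^{7/4},$$

and

$$\mathcal J=\big\{j:\ b_j^{1+\eta/2}\le\varepsilon\le b_j^{1+\eta/4}\big\}.$$

For small $\varepsilon$, the set $\mathcal J$ consists of $\asymp\Lambda$ consecutive integers, each of order $\Lambda$. As $\varepsilon\to0$, uniformly in $j\in\mathcal J$,

$$\varepsilon\Lambda\sqrt{N\alpha_j}+\varepsilon^2t_0=o(u_j), \tag{E.1}$$

$$U(b_j)+\varepsilon^2t_0=o\big(\varepsilon\sqrt{\alpha_j}\big), \tag{E.2}$$

$$N\alpha_j/u_j\asymp\Lambda^{1/4}\to\infty . \tag{E.3}$$

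Indeed, each ratio in (E.1) and (E.2) is bounded by a power of $\Lambda$ times $b_j^{\eta/4}+b_j^{\eta(q-1/2)}$, and $q>1/2$.

### E.3 Trapping

Let $Q_t=\int_0^tV_u^2\,du$. By (A.2) and the Dambis–Dubins–Schwarz theorem, on a possibly enlarged space there is a Brownian motion $\beta$ such that

$$H_t=\varepsilon\beta(Q_t)+\tfrac12\varepsilon^2t .$$

Define

$$E_j=\big\{\beta\le-\sqrt{\alpha_j}\ \text{ on }[\alpha_j,N\alpha_j]\big\},\qquad G_j=\big\{\beta^*_{N\alpha_j}\le\Lambda\sqrt{N\alpha_j}\big\}.$$

**Lemma 6.** *For small $\varepsilon$ and all $j\in\mathcal J$, we have $X^*_{t_0}<b_j$ on $E_j\cap G_j$.*

*Proof.* Let $\tau$ be the first time at which $|X|=b_j$, and suppose that $\tau\le t_0$. We show that $Q_\tau\in[\alpha_j,N\alpha_j]$.

As long as $t\le\tau$ and $Q_t\le N\alpha_j$, the event $G_j$ and (E.1) give $|H_t|\le c_1u_j/2$. Hence $V_t^2\le Cu_j$ and $Q_t\le Cu_jt_0$. By (E.3), $Q$ cannot reach $N\alpha_j$ by time $\tau$. Therefore $Q_\tau<N\alpha_j$, and the bound on $H$ holds throughout $[0,\tau]$.

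Before time $\tau$, the path crosses $J_j$ or $-J_j$. There $V^2=2U+2H\ge c_1u_j$. Thus

$$Q_\tau=\int_0^\tau|V_t|\,|dX_t|\ge\sqrt{c_1u_j}\;c_2b_j=\alpha_j .$$

The event $E_j$ and (E.2) now give

$$\tfrac12V_\tau^2=U(b_j)+H_\tau\le U(b_j)-\varepsilon\sqrt{\alpha_j}+\tfrac12\varepsilon^2t_0<0,$$

which is impossible. ∎

### E.4 Some Well Traps the Particle

It remains to find $j\in\mathcal J$ for which $E_j\cap G_j$ occurs. The argument is of the Borel–Cantelli type used for long one-signed stretches of a random walk; compare [2].

Doob's inequality gives $\mathbb P(G_j^c)\le\Lambda^{-2}$. So all the events $G_j$, $j\in\mathcal J$, hold with probability $1-O(\Lambda^{-1})$.

Choose $j_1>\dots>j_n$ in $\mathcal J$ with spacing $\lceil\Lambda^{1/16}\rceil$ and $n\asymp\Lambda^{15/16}$. Put $a_i=\alpha_{j_i}$, $s_i=Na_i$ and $s_0=0$. For small $\varepsilon$,

$$s_{i-1}/a_i\le CNe^{-2\pi\Lambda^{1/16}}\le\Lambda^{-2}.$$

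The events

$$E_i'=\big\{\beta(s)-\beta(s_{i-1})\le-2\sqrt{a_i}\ \text{ for all }s\in[a_i,s_i]\big\}$$

involve increments over disjoint intervals, so they are independent.

The event $E_i'$ occurs if $\beta(a_i)-\beta(s_{i-1})\le-3\sqrt{a_i}$ and the subsequent increment stays below $\sqrt{a_i}$ for a time $Na_i$. By the reflection principle,

$$\mathbb P(E_i')\ge cN^{-1/2}=c\Lambda^{-7/8}.$$

Hence at least one $E_i'$ occurs, except on an event of probability at most $\exp(-c\Lambda^{1/16})$.

By Chebyshev's inequality, $|\beta(s_{i-1})|\le\sqrt{a_i}$ for all $i\le n$, except on an event of probability at most $n\Lambda^{-2}$. Outside that event, $E_i'$ implies $E_{j_i}$.

Thus, with probability tending to one, Lemma 6 applies to some $j\in\mathcal J$, and

$$X_{t_0}^*<b_j\le\varepsilon^{1/(1+\eta/2)}\le\varepsilon^{1/(1+\eta)} .$$

This completes the proof. ∎
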